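\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\begin{document}

\title{\Large\bf A Modular Invariant Model of Quarks and Leptons\\ with Thirteen Real Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a supersymmetric modular invariant model in which the twenty-two masses and mixing parameters of quarks and leptons depend on thirteen real parameters, including the complex modulus $\tau$. The quark sector alone depends on eight. The smallest numbers previously reached with holomorphic modular forms are fourteen and nine. The model combines $S'_4$ triplets with tetrahedral, octahedral and icosahedral doublets. It has one modulus, generalized CP symmetry and no flavons. We prove that the Yukawa and Majorana terms are the most general ones allowed, and we diagonalize the mass matrices analytically. A benchmark point has $\chi^2\simeq4.3$ for eighteen measured observables, against $20.3$ for the fourteen-parameter model on the same data. The model gives normal ordering, $\sin^2\theta_{12}\simeq0.295$, $\sin^2\theta_{23}\simeq0.476$, $\delta^l_{CP}\simeq0.85\pi$ and a negligible effective Majorana mass.
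\end{abstract}

\section{Introduction}

With Majorana neutrinos, the fermion sector contains twelve masses, six mixing angles and four phases. A flavor symmetry should relate these quantities. In the modular invariance approach~\cite{Feruglio} the Yukawa couplings are modular forms of a modulus $\tau$. Few forms exist at low weight, so the mass matrices can contain fewer parameters than there are observables.

Liu, Yao and Ding~\cite{LYD} used the modular group $S'_4$ with generalized CP (gCP) to describe the quarks with nine real parameters, and quarks and leptons together with fifteen. The latter number was lowered to fourteen with the binary octahedral group $2O$~\cite{2O}. A joint fit of that model gives $\chi^2=20.3$ at $\sin^2\theta_{12}=0.344$~\cite{DLMP}, whereas JUNO now finds $0.3036\pm0.0064$~\cite{JUNO}. For quarks, nine has remained the smallest number~\cite{DLMP,PT}. If holomorphy is given up, polyharmonic Maa\ss{} forms allow eight parameters for quarks and thirteen in total, with $\chi^2=22.65$ for nineteen observables~\cite{QLD}.

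Here we reach eight and thirteen parameters with holomorphic forms. We use vector-valued modular forms~\cite{VVMF} of integral and half-integral weight~\cite{half}, and we assign different fields to representations of different levels. The coupling of two such multiplets can then be a single Rankin--Cohen bracket, whose singular values have a ratio fixed by $\tau$.

Several ingredients come from earlier work. Hierarchies near $\tau=i\infty$ were studied in~\cite{NPP}, and mass relations from a single contraction in~\cite{OPM}. Our up quark sector has the layout of Model III of~\cite{LYD}, with a bracket in place of its singlet contraction. This yields a large CKM phase from $\tau$ alone, which is usually difficult near $i\infty$~\cite{PT}.

Section~\ref{sec:count} derives a rule for counting couplings. The modular forms are given in section~\ref{sec:forms} and gCP is discussed in section~\ref{sec:cp}. Leptons and quarks are treated in sections~\ref{sec:lep} and~\ref{sec:quark}, and the complete model is compared with data in section~\ref{sec:all}. We conclude in section~\ref{sec:end}. Two appendices contain the transformation laws and the neutrino diagonalization.

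\section{Modular symmetry and the counting of couplings}\label{sec:count}

An element of the metaplectic group is a matrix $\gamma\in SL(2,\mathbb Z)$ together with a square root $\phi(\tau)$ of $c\tau+d$. A modular form of weight $k\in\frac12\mathbb Z$ in a unitary representation $\rho$ of finite image is holomorphic, bounded at $i\infty$, and obeys
\begin{equation}
Y(\gamma\tau)=\phi^{2k}\rho(\gamma,\phi)\,Y(\tau).
\end{equation}
A superfield labelled $(k,\rho)$ transforms as $\Phi\to\phi^{-2k}\rho^*\Phi$. The Higgs fields are invariant. The coupling of two matter fields is therefore a form of weight $k_1+k_2$ in $\rho_1\otimes\rho_2$.

As in~\cite{LYD,2O}, we take the minimal K\"ahler potential and a superpotential of Yukawa and heavy Majorana terms. Canonical normalization then only multiplies each coupling constant by a positive number.

Let $q=e^{2\pi i\tau}$. Let $\chi$ be the character of the Dedekind function $\eta$, which has weight $1/2$, so that $\chi^{24}=1$. The derivative $D=q\,d/dq-kE_2/12$ raises the weight by two and preserves $\rho$.

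We call a $d$-component multiplet $Y$ of weight $k$ \emph{basic} if its components are $Y_a=q^{r_a}(c_a+O(q))$ with $c_a\ne0$, with distinct $r_a$, and with
\begin{equation}\label{basic}
12\sum_a r_a=dk+d(d-1).
\end{equation}
Negative $r_a$ are allowed, and the constant $1$ is basic. The following rule is a variant of the free module theorem~\cite{MM,VVMF}.

\medskip\noindent\textbf{Counting rule.} {\it Let $X,Y$ be basic, with weights $k_X,k_Y$ and exponents $r_a,s_b$. Choose the integer $m$ so that all $e_{ab}=m/24+r_a+s_b$ are less than one. Then the forms of weight $k$ in $\chi^m\rho_X\otimes\rho_Y$ are exactly the expressions
\begin{equation}\label{rule}
Z=\eta^m\sum_{i<d_X,\;j<d_Y}P_{ij}\,D^iX\otimes D^jY
\end{equation}
that contain no negative power of $q$. Here $P_{ij}\in\mathbb C[E_4,E_6]$ has weight $n-2i-2j$, and $n=k-m/2-k_X-k_Y$.}

\medskip
To prove this, form the matrix $\Xi_X=(X,DX,\dots,D^{d-1}X)$. The leading coefficient of $D^iX_a$ is $c_a$ times a monic polynomial of degree $i$ in $r_a$. By Vandermonde's formula, ${\rm diag}(q^{-r_a})\,\Xi_X$ is holomorphic and invertible at $q=0$.

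By Eq.~\eqref{basic}, $\det\Xi_X/\eta^{24\sum r_a}$ has weight zero and a nonzero limit at $i\infty$. Some power of it is a holomorphic level one form of weight zero, so it is constant. Hence $\Xi_X$ is invertible for every $\tau$, and the same holds for $\Xi_Y$.

For any form $Z$, the entries of $P=\eta^{-m}\Xi_X^{-1}Z(\Xi_Y^T)^{-1}$ are thus holomorphic and transform as level one forms of the stated weights. Each $Z_{ab}$ is $q^{e_{ab}}$ times a Laurent series. Since $Z_{ab}$ is bounded and $e_{ab}<1$, that series has no negative powers. So $P$ is holomorphic at $q=0$ and $P_{ij}\in\mathbb C[E_4,E_6]$. Conversely, Eq.~\eqref{rule} transforms correctly, and it is bounded precisely when no negative power occurs. This completes the proof.

In every application below at most one $e_{ab}$ is negative, and it exceeds $-1$. It imposes one linear condition, the cancellation of the leading term of that entry.

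\section{Modular forms}\label{sec:forms}

We use the theta series
\begin{equation}
\vartheta=\sum_n q^{n^2},\qquad \varepsilon=\sum_n q^{(n+1/2)^2},\qquad
\Theta_j=\sum_{m,n\in\mathbb Z+j/3}q^{m^2+mn+n^2}\quad(j=0,1).
\end{equation}
In the $T$-diagonal basis~\cite{NPP4}, the $S'_4$ triplets of weights $1,2,3$ are
\begin{equation}
A=\begin{pmatrix}\vartheta^2\\ \sqrt2\vartheta\varepsilon\\ \varepsilon^2\end{pmatrix},\qquad
B=\begin{pmatrix}2\sqrt2\vartheta\varepsilon^3\\ \vartheta^4-\varepsilon^4\\ -2\sqrt2\vartheta^3\varepsilon\end{pmatrix},\qquad
C=\begin{pmatrix}3\vartheta^4\varepsilon^2+\varepsilon^6\\ -4\sqrt2\vartheta^3\varepsilon^3\\ \vartheta^6+3\vartheta^2\varepsilon^4\end{pmatrix}.
\end{equation}
They correspond to $Y^{(1)}_{\hat{\bf 3}'}$, $Y^{(2)}_{\bf 3}$ and $Y^{(3)}_{\hat{\bf 3}}$ of~\cite{LYD}. Their representations satisfy $\rho_B=\chi^{18}\rho_A$ and $\rho_C=\chi^{12}\rho_A$.

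We also need three doublets, of weights $3$, $7/2$ and $0$:
\begin{equation}
F=\begin{pmatrix}\Theta_0^3+2\Theta_1^3\\ 3\sqrt2\,\Theta_0\Theta_1^2\end{pmatrix},\qquad
U=\begin{pmatrix}\vartheta^7+7\vartheta^3\varepsilon^4\\ 7\vartheta^4\varepsilon^3+\varepsilon^7\end{pmatrix},\qquad
R=\begin{pmatrix}q^{-1/60}\prod_{n\equiv\pm1}(1-q^n)^{-1}\\ q^{11/60}\prod_{n\equiv\pm2}(1-q^n)^{-1}\end{pmatrix}.
\end{equation}
The products run over positive $n$ in the given classes modulo 5. Here $F$ is a $T'$ doublet and $U$ is a doublet of the metaplectic cover of $S_4$. The Rogers--Ramanujan pair $R$ is an $A'_5$ doublet up to a power of $\chi$. The transformation laws are in Appendix~\ref{appA}.

A prime denotes $D$ applied once, rescaled so that the dominant component has leading coefficient one. The expansions are
\begin{equation}\label{qexp}
\begin{aligned}
A&\simeq(1+4q,\ 2\sqrt2q^{1/4},\ 4q^{1/2}), & A'&\simeq(1-68q,\ -4\sqrt2q^{1/4},\ -20q^{1/2}),\\
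C&\simeq(12q^{1/2},\ -32\sqrt2q^{3/4},\ 1+60q), & C'&\simeq(-12q^{1/2},\ 64\sqrt2q^{3/4},\ 1-204q),\\
F&\simeq(1+72q,\ 27\sqrt2q^{2/3}), & F'&\simeq(1-240q,\ -45\sqrt2q^{2/3}),\\
U&\simeq(1+126q,\ 56q^{3/4}), & U'&\simeq(1-330q,\ -88q^{3/4}),\\
R&\simeq q^{-1/60}(1+q,\ q^{1/5}), & R'&\simeq q^{-1/60}(1-59q,\ -11q^{1/5}),\\
B&\simeq(16\sqrt2q^{3/4},\ 1-8q,\ -4\sqrt2q^{1/4}).
\end{aligned}
\end{equation}
The exponents show that $A,B,C,F,U,R$ all satisfy Eq.~\eqref{basic}, so they are basic.

We write $x=|q|$, $z=q/|q|$ and $y=2x^{1/4}$. The benchmark modulus, common to all sectors, is
\begin{equation}\label{tau}
\tau=-\tfrac16+1.895\,i,\qquad x=6.746\times10^{-6},\qquad y=0.10193,\qquad z=e^{-i\pi/3}.
\end{equation}
In each mass matrix we keep the first nonvanishing term of every form. The relative corrections are at most about $500x\simeq3\times10^{-3}$, the largest coming from $E_6=1-504q+\dots$. The sign $\simeq$ below refers to this accuracy of a few per mille.

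\section{Generalized CP}\label{sec:cp}

All our representation matrices of $S$ and $T$ are symmetric and unitary. The canonical CP transformation, with $\tau\to-\tau^*$, is then consistent with modular symmetry~\cite{gCP,A5}. All our forms have real Fourier coefficients, so $Y(-\tau^*)=Y(\tau)^*$. Imposing gCP therefore makes every coupling constant real, and $z$ is the only source of CP violation.

\section{Lepton model}\label{sec:lep}

The lepton doublets $L$ form a triplet. The fields $E^c_D=(\mu^c,\tau^c)$ form a doublet, and the others are singlets:
\begin{equation}
\begin{array}{c|cccccc}
 & L & E^c_D & e^c & N^c_1 & N^c_2 & N^c_3\\ \hline
k & 2&3&-1&6&1&0\\
\rho & \chi^2\rho_A & \chi^{10}\rho_R & \chi^{22} & \chi^8 & \chi^{10} & \chi^{16}
\end{array}
\end{equation}
Table~\ref{tabL} applies the counting rule to every pair of fields that can form a mass term.

\begin{table}[ht]\centering
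\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
Fields & $k$ & Basic forms & $m$ & $24\max e_{ab}$ & $n$ & Conditions & Allowed forms\\ \hline
$E^c_DL$ & 5 & $R,C$ & 0 & 22.4 & 2 & 1 & $R'\otimes C-R\otimes C'$\\
$e^cL$ & 1 & $A$ & 0 & 12 & 0 & 0 & $A$\\
$N^c_1L$ & 8 & $A$ & 10 & 22 & 2 & 0 & $\eta^{10}A'$\\
$N^c_2L$ & 3 & $C$ & 0 & 18 & 0 & 0 & $C$\\
$N^c_3L$ & 2 & $B$ & 0 & 18 & 0 & 0 & $B$\\ \hline
$N^c_1N^c_1$ & 12 & 1 & 16 & 16 & 4 & 0 & $\eta^{16}E_4$\\
$N^c_1N^c_3$ & 6 & 1 & 0 & 0 & 6 & 0 & $E_6$\\
$N^c_2N^c_3$ & 1 & 1 & 2 & 2 & 0 & 0 & $\eta^2$\\
$N^c_1N^c_2$ & 7 & 1 & 18 & 18 & $-2$ & 0 & none\\
$N^c_2N^c_2$ & 2 & 1 & 20 & 20 & $-8$ & 0 & none\\
$N^c_3N^c_3$ & 0 & 1 & 8 & 8 & $-4$ & 0 & none\\ \hline
\end{tabular}
\caption{\label{tabL}All lepton couplings. ``Conditions'' is the number of negative $e_{ab}$.}
\end{table}

\subsection{Charged lepton sector}

The superpotential has two terms,
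\begin{equation}
\mathcal W_e=\alpha_e\,E^{cT}_D\,(R'C^T-RC'^T)\,L\,H_d+\beta_e\,e^cA^TL\,H_d .
\end{equation}
By Eq.~\eqref{qexp}, the bracket is
\begin{equation}
R'C^T-RC'^T\simeq q^{-1/60}\begin{pmatrix}24q^{1/2}&-96\sqrt2q^{3/4}&204q\\ -120q^{7/10}&288\sqrt2q^{19/20}&-12q^{1/5}\end{pmatrix}.
\end{equation}
We multiply the columns by $(1,z^{-1/4},z^{-1/2})$ and remove an overall phase from each row. With rows $(e^c,\mu^c,\tau^c)$,
\begin{equation}
M_e\simeq m_{0e}\begin{pmatrix} g_e&\sqrt2g_ey&g_ey^2\\ 2x^{3/10}&-4\sqrt2x^{3/10}y&\frac{17}4x^{3/10}y^2\\ \frac52y^2z&-3\sqrt2y^3z&1\end{pmatrix},
\end{equation}
where the real numbers $m_{0e},g_e$ replace $\alpha_e,\beta_e$.

The rows are strongly hierarchical, so successive orthogonalization gives the left-handed mass eigenvectors. With $N=\sqrt{1+8y^2}$ they are
\begin{equation}\label{ell}
\ell_e\simeq\frac1N\begin{pmatrix}2\sqrt2y\\1\\-2\sqrt2y^3z\end{pmatrix},\quad
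\ell_\mu\simeq\frac1N\begin{pmatrix}1\\-2\sqrt2y\\-(\frac52y^2+12y^4)z\end{pmatrix},\quad
\ell_\tau\simeq\begin{pmatrix}\frac52y^2\\-3\sqrt2y^3\\z\end{pmatrix}.
\end{equation}
The masses are
\begin{equation}\label{mutau}
m_\tau\simeq m_{0e},\qquad \frac{m_\mu}{m_\tau}\simeq2Nx^{3/10},\qquad \frac{m_e}{m_\tau}\simeq\frac{3\sqrt2y}{N}|g_e| .
\end{equation}
The ratio $m_\mu/m_\tau$ contains no coupling constant, so it determines ${\rm Im}\,\tau$.

\subsection{Neutrino sector}

From table~\ref{tabL},
\begin{equation}
\begin{aligned}
\mathcal W_\nu={}&\big(g_1\eta^{10}N^c_1A'^T+g_2N^c_2C^T+g_3N^c_3B^T\big)L\,H_u\\
&+\tfrac12\Lambda_1\eta^{16}E_4N^c_1N^c_1+\Lambda_2E_6N^c_1N^c_3+\Lambda_3\eta^2N^c_2N^c_3 .
\end{aligned}
\end{equation}
The seesaw formula $M_\nu=-M_D^TM_N^{-1}M_D$ gives
\begin{equation}\label{Mnu}
M_\nu=-\frac{g_1^2v_u^2}{\Lambda_1}\frac{\eta^4}{E_4}\Big[hh^T+\kappa_0\frac{E_4}{\eta^6}(BC^T+CB^T)\Big],\qquad h=A'+\lambda_0\frac{E_6}{\eta^{12}}C ,
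\end{equation}
with $\lambda_0=-g_2\Lambda_2/(g_1\Lambda_3)$ and $\kappa_0=g_2g_3\Lambda_1/(g_1^2\Lambda_3)$. The light neutrinos thus depend on three real constants.

Set $\lambda=\lambda_0x^{-1/2}$ and $\kappa=\kappa_0x^{-1/4}$. After the same rephasing of $L$, and up to an overall phase,
\begin{equation}
M_\nu\simeq m_{0\nu}\big[({\bf a}'+\lambda{\bf c})({\bf a}'+\lambda{\bf c})^T+\kappa({\bf bc}^T+{\bf cb}^T)\big],
\end{equation}
where
\begin{equation}\label{vecs}
{\bf a}'=(1,-2\sqrt2y,-5y^2),\quad {\bf b}=(2\sqrt2y^3z,1,-2\sqrt2y),\quad {\bf c}=(3y^2,-4\sqrt2y^3,z^*).
\end{equation}

The effective Majorana mass is suppressed for all values of $\lambda$ and $\kappa$. To see this, apply the counting rule at weight 9 in $\rho_C$ and compare leading terms, which gives
\begin{equation}
24\,\eta^{12}A'=E_6C-E_4C' .
\end{equation}
Both $h$ and $C$ therefore lie in the span of the two heavy rows of $M_e$. Those rows annihilate $\ell_e$ up to terms of order $m_e^2/m_\mu^2$. By Eq.~\eqref{Mnu}, $m_{ee}$ vanishes to the same order.

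\subsection{Numerical results}

We use Eq.~\eqref{tau} with
\begin{equation}\label{lpar}
m_{0e}=1.293~{\rm GeV},\quad g_e=6.67\times10^{-4},\quad m_{0\nu}=25.45~{\rm meV},\quad \lambda=-0.95,\quad \kappa=-0.43 .
\end{equation}
Eq.~\eqref{mutau} gives $m_\mu/m_\tau=0.0585$ and $m_e/m_\mu=0.00474$. Contracting Eq.~\eqref{vecs} with $\ell_e,\ell_\mu,\ell_\tau$ gives the flavor components
\begin{equation}
\begin{gathered}
{\bf a}'\to(0,\ 1.0407,\ 0.0013+0.0450i),\qquad {\bf c}\to(0,\ 0.0054,\ 1),\\
{\bf b}\to(0.9609,\ -0.2718-0.0090i,\ -0.1486+0.2497i).
\end{gathered}
\end{equation}
In the charged lepton mass basis we then have
\begin{equation}\label{Mflav}
\frac{M_\nu}{m_{0\nu}}\simeq\begin{pmatrix}0&-0.0022&-0.4132\\-0.0022&1.0737&-0.8653+0.0499i\\-0.4132&-0.8653+0.0499i&1.0258-0.3001i\end{pmatrix},
\end{equation}
which is close to the two-zero texture $A_1$~\cite{FGM}. Its diagonalization in Appendix~\ref{appB} yields
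\begin{equation}\label{lres}
\begin{gathered}
\sin^2\theta_{12}=0.295,\qquad \sin^2\theta_{13}=0.0221,\qquad \sin^2\theta_{23}=0.476,\\
\delta^l_{CP}=0.85\pi,\qquad \alpha_{21}=0.96\pi,\qquad \alpha_{31}=0.82\pi,\\
m_1=5.8~{\rm meV},\qquad m_2=10.4~{\rm meV},\qquad m_3=50.4~{\rm meV}.
\end{gathered}
\end{equation}
The splittings are $\Delta m^2_{21}=7.43\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{31}=2.505\times10^{-3}\,{\rm eV}^2$. Both agree with JUNO~\cite{JUNO} within $1\sigma$. The solar angle lies $1.3\sigma$ below the JUNO central value.

\section{Quark model}\label{sec:quark}

The doublets are $Q_D=(Q_3,Q_2)$ and $u^c_D$, and the right-handed down quarks $D^c$ form a triplet:
\begin{equation}
\begin{array}{c|ccccc}
 & Q_D & Q_1 & u^c_D & t^c & D^c\\ \hline
k & 0&3/2&2&17/2&5\\
\rho & \rho_F & \chi^{17} & \chi^{11}\rho_U & \chi^7 & \chi^{18}\rho_A
\end{array}
\end{equation}

\begin{table}[ht]\centering\small
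\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
Fields & $k$ & Basic forms & $m$ & $24\max e_{ab}$ & $n$ & Conditions & Allowed forms\\ \hline
$t^cQ_D$ & 17/2 & $F$ & 7 & 23 & 2 & 0 & $\eta^7F'$\\
$t^cQ_1$ & 10 & 1 & 0 & 0 & 10 & 0 & $E_4E_6$\\
$u^c_DQ_D$ & 2 & $U,F$ & $-13$ & 21 & 2 & 1 & $\eta^{-13}G$\\
$u^c_DQ_1$ & 7/2 & $U$ & 4 & 22 & $-2$ & 0 & none\\
$D^cQ_D$ & 5 & $A,F$ & $-6$ & 22 & 4 & 1 & $B\otimes F,\ \eta^{-6}K$\\
$D^cQ_1$ & 13/2 & $A$ & 11 & 23 & 0 & 0 & $\eta^{11}A$\\ \hline
\end{tabular}
\caption{\label{tabQ}All quark couplings.}
\end{table}

Table~\ref{tabQ} lists the couplings in terms of the matrices
\begin{align}
G&=UF'^T-U'F^T\simeq72\begin{pmatrix}2q&-\sqrt2q^{2/3}\\2q^{3/4}&-2\sqrt2q^{17/12}\end{pmatrix},\\
K&=A'F'^T-E_4AF^T\simeq\begin{pmatrix}-624q&-72\sqrt2q^{2/3}\\-6\sqrt2q^{1/4}&252q^{11/12}\\-24q^{1/2}&792\sqrt2q^{7/6}\end{pmatrix}.
\end{align}
For $D^cQ_D$, Eq.~\eqref{rule} contains the three terms $E_4A\otimes F$, $D^2A\otimes F$ and $DA\otimes DF$. The one condition leaves the two forms shown. The superpotential therefore has six real constants:
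\begin{equation}
\begin{aligned}
\mathcal W_u&=\big(\alpha_u\eta^7\,t^cF'^TQ_D+\beta_uE_4E_6\,t^cQ_1+\gamma_u\eta^{-13}u^{cT}_DGQ_D\big)H_u,\\
\mathcal W_d&=D^{cT}\big[(\alpha_dBF^T+\beta_d\eta^{-6}K)Q_D+\gamma_d\eta^{11}AQ_1\big]H_d .
\end{aligned}
\end{equation}

We multiply the columns $(Q_1,Q_2,Q_3)$ by $(z^{-17/24},z^{-2/3},1)$ and remove the phases of the rows. Define $f=27\sqrt2x^{2/3}$, $\xi=8f/3$ and ${\bf a}=(1,\sqrt2y,y^2)$. Then
\begin{equation}\label{Mq}
M_u\simeq m_{0u}\begin{pmatrix}0&-g&\sqrt2gx^{1/3}z\\0&-2gx^{3/4}&\sqrt2gx^{1/12}\\ pz^*&-\frac53f&1\end{pmatrix},\qquad
M_d\simeq m_{0d}\big(s\,{\bf a},\ f{\bf w}-\xi{\bf a}',\ {\bf w}\big),
\end{equation}
where $M_d$ is written by columns and
\begin{equation}
{\bf w}=\big((4\nu-39)y^4z,\ \sqrt2(\nu-3)y,\ -(4\nu+6)y^2\big),\qquad \nu=\frac{\alpha_d}{2\sqrt2\beta_d}.
\end{equation}
The real numbers $m_{0u},g,p,m_{0d},\nu,s$ replace the six couplings. The entry $pz^*$ carries a phase that cannot be removed, and it is responsible for the large CKM phase.

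\medskip\noindent\textbf{Up quarks.} For $|g|,|p|\ll1$ the last row of $M_u$ defines the top quark. The left-handed eigenvectors of the two light quarks are
\begin{equation}
{\bf v}_u\simeq(1,0,-pz^*),\qquad {\bf v}_c\simeq(0,1,\tfrac53f).
\end{equation}
The first row gives $m_c$, and the determinant then gives $m_u$:
\begin{equation}\label{up}
m_t\simeq m_{0u},\qquad m_c/m_t\simeq|g|,\qquad m_u/m_c\simeq\sqrt2\,x^{1/12}|p| .
\end{equation}

\medskip\noindent\textbf{Down quarks.} We drop the first component of ${\bf w}$, which is $1.4\times10^{-3}$ of its length at the benchmark point. Put
\begin{equation}
t=\frac{\sqrt2y(2\nu+3)}{\nu-3},\qquad n_t=\sqrt{1+t^2},\qquad w=|{\bf w}|\simeq\sqrt2(\nu-3)y\,n_t .
\end{equation}
Use the right-handed orthonormal basis $(0,t,1)/n_t$, $(1,0,0)$, $(0,1,-t)/n_t$. In this basis ${\bf w}=(0,0,w)$, ${\bf a}=(a_1,1,a_3)$ and ${\bf a}'=(-b_1,1,-b_3)$, with
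\begin{equation}
a_1=\frac{\sqrt2yt+y^2}{n_t},\quad a_3=\frac{\sqrt2y-ty^2}{n_t},\quad
b_1=\frac{2\sqrt2yt+5y^2}{n_t},\quad b_3=\frac{2\sqrt2y-5ty^2}{n_t}.
\end{equation}
The third row dominates. It gives $m_b\simeq m_{0d}w$ and the eigenvector ${\bf v}_b\simeq(sa_3/w,\ f+\xi b_3/w,\ 1)$. Hence
\begin{equation}\label{ckm}
V_{cb}={\bf v}_c^\dagger{\bf v}_b\simeq\xi\Big(1+\frac{b_3}w\Big),\qquad V_{ub}={\bf v}_u^\dagger{\bf v}_b\simeq\frac{sa_3}w-pz .
\end{equation}
The remaining $2\times2$ block has columns $s(a_1,1)$ and $-\xi(-b_1,1)$. Their lengths are $l_1=|s|\sqrt{1+a_1^2}$ and $l_2=\xi\sqrt{1+b_1^2}$. For $s<0$ the angle between them is $\omega=\arctan a_1+\arctan b_1$. Therefore
\begin{equation}\label{light}
\tan2\theta^q_{12}\simeq\frac{2l_1l_2\cos\omega}{l_2^2-l_1^2},\qquad
m_d^2+m_s^2\simeq m_{0d}^2(l_1^2+l_2^2),\qquad m_dm_s\simeq m_{0d}^2l_1l_2\sin\omega .
\end{equation}
With these conventions $V_{us}$, $V_{cb}$ and the diagonal entries are positive to our accuracy, so $\delta^q_{CP}\simeq-\arg V_{ub}$.

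\medskip\noindent\textbf{Numerical results.} We use Eq.~\eqref{tau} with
\begin{equation}\label{qpar}
\begin{gathered}
m_{0u}=89.2~{\rm GeV},\qquad g=0.0028,\qquad p=-0.0038,\\
m_{0d}=0.463~{\rm GeV},\qquad \nu=16.5,\qquad s=-0.00867 .
\end{gathered}
\end{equation}
The intermediate quantities are
\begin{equation}
\begin{gathered}
\xi=0.03635,\quad \sqrt2x^{1/12}=0.5243,\quad t=0.3844,\quad w=2.085,\quad \omega=0.2121,\\
a_1=0.0614,\quad a_3=0.1308,\quad b_1=0.1519,\quad b_3=0.2505 .
\end{gathered}
\end{equation}
Eqs.~\eqref{up}, \eqref{ckm} and \eqref{light} give $V_{ub}=(1.356-3.291i)\times10^{-3}$ and the quark entries of table~\ref{tabF}.

The same eight parameters also describe the slightly different data used for the nine-parameter models of~\cite{LYD}. Keep $z$ and $\nu$, and take $y=0.1$, $g=0.00272$, $p=-0.0036$ and $s=-0.00821$. Then
\begin{equation}
\begin{gathered}
\theta^q_{12}=0.2273,\quad \theta^q_{13}=0.00337,\quad \theta^q_{23}=0.0387,\quad \delta^q_{CP}=67.6^\circ,\\
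m_u/m_c=0.00188,\quad m_c/m_t=0.00272,\quad m_d/m_s=0.0455,\quad m_s/m_b=0.0176 .
\end{gathered}
\end{equation}
All of these lie within $1\sigma$ of those data.

\section{The complete model of quarks and leptons}\label{sec:all}

The twenty-two observables depend on $\tau$, the five constants of Eq.~\eqref{lpar} and the six constants of Eq.~\eqref{qpar}. This makes thirteen real parameters.

As in~\cite{LYD,2O,DLMP}, seesaw couplings are counted through the combinations that enter $M_\nu$. Our heavy neutrino sector has three further combinations, and the $2O$ model has one. None of these affects the light mass matrices.

We compare with the data of~\cite{DLMP}, in which charged fermion quantities are given at the GUT scale for $\tan\beta=5$ and $M_{\rm SUSY}=10$ TeV. The pulls in table~\ref{tabF} give
\begin{equation}
\chi^2\simeq2.3\ \text{(quarks)}+2.0\ \text{(leptons)}=4.3 .
\end{equation}
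The minimum for the fourteen-parameter model on the same eighteen data is $20.3$~\cite{DLMP}. Our point was obtained from the formulas above, with no numerical minimization. Corrections of a few per mille are well below the experimental errors, except for $\theta^q_{12}$, where they can be absorbed in $s$.

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}\hline
Observable & Data~\cite{DLMP} & Model & Pull\\ \hline
$m_u/m_c$ & $0.00193\pm0.00060$ & 0.00199 & $0.1$\\
$m_c/m_t$ & $0.00280\pm0.00012$ & 0.00280 & $0.0$\\
$m_t$/GeV & $89.2\pm2.2$ & 89.2 & $0.0$\\
$m_d/m_s$ & $0.0505\pm0.0062$ & 0.0472 & $-0.5$\\
$m_s/m_b$ & $0.0182\pm0.0010$ & 0.0181 & $-0.1$\\
$m_b$/GeV & $0.965\pm0.011$ & 0.965 & $0.0$\\
$\theta^q_{12}$ & $0.2274\pm0.0007$ & 0.2275 & $0.1$\\
$\theta^q_{13}$ & $0.00349\pm0.00013$ & 0.00356 & $0.5$\\
$\theta^q_{23}$ & $0.0400\pm0.0006$ & 0.0407 & $1.2$\\
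$\delta^q_{CP}$ & $(69.2\pm3.1)^\circ$ & $67.6^\circ$ & $-0.5$\\ \hline
$m_e/m_\mu$ & $0.00474\pm0.00004$ & 0.00474 & $0.0$\\
$m_\mu/m_\tau$ & $0.0588\pm0.0005$ & 0.0585 & $-0.6$\\
$m_\tau$/GeV & $1.293\pm0.007$ & 1.293 & $0.0$\\
$\sin^2\theta_{12}$ & $0.303\pm0.013$ & 0.295 & $-0.6$\\
$\sin^2\theta_{13}$ & $0.0223^{+0.0007}_{-0.0006}$ & 0.02207 & $-0.4$\\
$\sin^2\theta_{23}$ & $0.500\pm0.031$ & 0.476 & $-0.8$\\
$\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ & $7.36^{+0.16}_{-0.15}$ & 7.43 & $0.4$\\
$\Delta m^2/10^{-3}\,{\rm eV}^2$ & $2.485^{+0.023}_{-0.031}$ & 2.468 & $-0.5$\\ \hline
\end{tabular}
\caption{\label{tabF}The benchmark point. Here $\Delta m^2=m_3^2-(m_1^2+m_2^2)/2$.}
\end{table}

The model implies five relations among the measured quantities. The ratio $m_\mu/m_\tau$ fixes ${\rm Im}\,\tau$, and $\delta^q_{CP}$ fixes ${\rm Re}\,\tau$. Given $m_s/m_b$ and the Cabibbo angle, one obtains $|V_{cb}|$ and $m_d/m_s$. Given $|V_{ub}|$, one obtains $m_u/m_c$. Given $\theta_{13}$ and the ratio of the neutrino splittings, one obtains $\theta_{12}$ and $\theta_{23}$. The assignments were chosen with the data in view, so these relations are postdictions. The predictions are the three leptonic phases and the lightest mass in Eq.~\eqref{lres}.

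The 2024 quark masses have much smaller quoted errors than those in table~\ref{tabF}. For combinations that are stable under running, the results of~\cite{AHS} compare with our benchmark as follows:
\begin{center}\small
\begin{tabular}{c|ccccc}
 & $m_u/m_c$ & $\theta^q_{13}/\theta^q_{23}$ & $\theta^q_{23}m_b/m_s$ & $\delta^q_{CP}$ & $m_d/m_s$\\ \hline
Data & $0.00198(5)$ & $0.0882(21)$ & $2.23(4)$ & $65.3(1.3)^\circ$ & $0.0502(6)$\\
Model & $0.00199$ & $0.0874$ & $2.25$ & $67.6^\circ$ & $0.0472$
\end{tabular}
\end{center}
The first four agree within $2\sigma$. The ratio $m_d/m_s$ is $6\%$ too low, which is about $5\sigma$ with these errors, so it would need a correction from outside the minimal setup. For comparison, the best fit of the $2O$ model has $\theta^q_{23}m_b/m_s=1.89$, which is $15\%$ too low.

The sum of neutrino masses is $67$ meV. This satisfies the Planck bound of $120$ meV~\cite{Planck} and lies slightly above the DESI bound of $64$ meV obtained within $\Lambda$CDM~\cite{DESI}.

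\section{Conclusion}\label{sec:end}

We have described quarks with eight real parameters, and quarks and leptons together with thirteen, using holomorphic modular forms of one modulus. This improves on the nine and fifteen of~\cite{LYD} and on the fourteen of~\cite{2O}. The fit is also much better than that of the fourteen-parameter model, and the solar angle agrees with JUNO. Our counts equal those of the non-holomorphic model~\cite{QLD} and do not go below them. Our $\chi^2$ is much smaller than the value quoted there, although the data sets differ.

The construction needs a flavor group larger than $S'_4$ and half-integral weights. Some hierarchies, such as $m_c/m_t$, are still set by coupling constants. Like the models we compare with, it assumes the minimal K\"ahler potential, whose corrections are not controlled by modular symmetry~\cite{CRR}.

The model can be tested. It requires normal ordering, a solar angle below the present central value, and $\delta^l_{CP}$ somewhat below $\pi$. An observation of neutrinoless double beta decay mediated by the light neutrinos would exclude it.

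\appendix
\section{Transformation laws}\label{appA}

Under $T$, each component in Eq.~\eqref{qexp} is multiplied by $e^{2\pi ir_a}$. Under $S$, Poisson summation gives
\begin{equation}
(\vartheta,\varepsilon)\to\frac{\sqrt{-i\tau}}{\sqrt2}(\vartheta+\varepsilon,\ \vartheta-\varepsilon),\qquad
(\Theta_0,\Theta_1)\to\frac{-i\tau}{\sqrt3}(\Theta_0+2\Theta_1,\ \Theta_0-\Theta_1).
\end{equation}
We substitute these in the definitions and use the classical law for $R$~\cite{Zagier}. Each multiplet then obeys $Y(-1/\tau)=(-i\tau)^kO_YY(\tau)$, with
\begin{equation}
\begin{gathered}
O_{A,B,C}=\frac12\begin{pmatrix}1&\sqrt2&1\\ \sqrt2&0&-\sqrt2\\1&-\sqrt2&1\end{pmatrix},\qquad
O_F=\frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix},\\
O_U=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
O_R=\frac2{\sqrt5}\begin{pmatrix}\sin\frac{2\pi}5&\sin\frac\pi5\\ \sin\frac\pi5&-\sin\frac{2\pi}5\end{pmatrix}.
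\end{gathered}
\end{equation}
Choosing $\phi=e^{-i\pi/4}\sqrt{-i\tau}$ for $S$, we have $\rho_Y(S)=e^{i\pi k/2}O_Y$, $\chi(S)=e^{i\pi/4}$ and $\chi(T)=e^{i\pi/12}$. These matrices are symmetric and unitary, and they give $\rho_B=\chi^{18}\rho_A$ and $\rho_C=\chi^{12}\rho_A$. The images are finite because all the components are modular for congruence subgroups.

\section{Diagonalization of the neutrino mass matrix}\label{appB}

Let $M$ be the matrix in Eq.~\eqref{Mflav} and $H=M^\dagger M$. The eigenvalues $h_i=m_i^2/m_{0\nu}^2$ solve $h^3-t_1h^2+t_2h-t_3=0$, where
\begin{equation}
t_1=\sum|M_{\alpha\beta}|^2=4.1390,\quad t_2=\sum|({\rm adj}\,M)_{\alpha\beta}|^2=0.8679,\quad t_3=|\det M|^2=0.03419 .
\end{equation}
The roots are $h_i=0.05225,\ 0.16693,\ 3.9198$. The moduli of the lepton mixing matrix $V$ follow from
\begin{equation}
|V_{\alpha i}|^2=\frac{h_i^2-h_i(t_1-H_{\alpha\alpha})+({\rm adj}\,H)_{\alpha\alpha}}{\prod_{j\ne i}(h_i-h_j)} .
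\end{equation}
The inputs are $H_{ee}=0.1707$, $H_{\mu\mu}=1.9040$, $({\rm adj}\,H)_{ee}=0.5103$ and $({\rm adj}\,H)_{\mu\mu}=0.1590$. They give
\begin{equation}
|V_{e2}|^2=0.2887,\quad |V_{e3}|^2=0.02207,\quad |V_{\mu3}|^2=0.4660,\quad |V_{\mu1}|^2=0.1015 .
\end{equation}
These fix the three angles and $\cos\delta^l_{CP}=-0.894$. The Jarlskog invariant is
\begin{equation}
J=\frac{{\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}{\prod_{i>j}(h_i-h_j)}=0.0148,
\end{equation}
so $\sin\delta^l_{CP}=0.448$ and $\delta^l_{CP}=153^\circ$.

For the Majorana phases, write the mixing matrix as $V\,{\rm diag}(1,e^{i\alpha_{21}/2},e^{i\alpha_{31}/2})$ with $V$ in the standard parametrization. Neglecting $M_{e\mu}$, the conditions $M_{ee}=M_{e\mu}=0$ imply $m_ie^{i\alpha_{i1}}\propto V^*_{\tau i}/V_{ei}$. This gives $\alpha_{21}\simeq172^\circ$ and $\alpha_{31}\simeq148^\circ$.

\begin{thebibliography}{99}\small
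\bibitem{Feruglio} F.~Feruglio, arXiv:1706.08749.
\bibitem{LYD} X.-G.~Liu, C.-Y.~Yao and G.-J.~Ding, arXiv:2006.10722.
\bibitem{2O} G.-J.~Ding, X.-G.~Liu, J.-N.~Lu and M.-H.~Weng, arXiv:2307.14926.
\bibitem{DLMP} G.-J.~Ding, E.~Lisi, A.~Marrone and S.~T.~Petcov, arXiv:2409.15823.
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{PT} S.~T.~Petcov and M.~Tanimoto, arXiv:2601.04529.
\bibitem{QLD} B.-Y.~Qu, J.-N.~Lu and G.-J.~Ding, arXiv:2506.19822.
\bibitem{VVMF} X.-G.~Liu and G.-J.~Ding, arXiv:2112.14761.
\bibitem{half} X.-G.~Liu, C.-Y.~Yao, B.-Y.~Qu and G.-J.~Ding, arXiv:2007.13706.
\bibitem{NPP} P.~P.~Novichkov, J.~T.~Penedo and S.~T.~Petcov, arXiv:2102.07488.
\bibitem{OPM} S.~Centelles Chuli\'a, X.~Li, X.-G.~Liu, O.~Medina and J.~T.~Penedo, arXiv:2606.25027.
\bibitem{MM} C.~Marks and G.~Mason, J.\ London Math.\ Soc.\ {\bf 82} (2010) 32.
\bibitem{NPP4} P.~P.~Novichkov, J.~T.~Penedo and S.~T.~Petcov, arXiv:2006.03058.
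\bibitem{gCP} P.~P.~Novichkov, J.~T.~Penedo, S.~T.~Petcov and A.~V.~Titov, arXiv:1905.11970.
\bibitem{A5} C.-Y.~Yao, X.-G.~Liu and G.-J.~Ding, arXiv:2011.03501.
\bibitem{FGM} P.~H.~Frampton, S.~L.~Glashow and D.~Marfatia, Phys.\ Lett.\ B {\bf 536} (2002) 79.
\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, arXiv:2510.01312.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{DESI} DESI Collaboration, arXiv:2503.14738.
\bibitem{CRR} M.-C.~Chen, S.~Ramos-S\'anchez and M.~Ratz, arXiv:1909.06910.
\bibitem{Zagier} D.~Zagier, \emph{The dilogarithm function}, in Frontiers in Number Theory, Physics, and Geometry II, Springer (2007).
\end{thebibliography}
\end{document}
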